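\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title{Weak approximation for Campana points with a cubic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Campana points on projective space over a number field, the boundary being a smooth cubic hypersurface. We prove weak approximation for every multiplicity when the cubic contains a rational line. We prove the Hilbert property for every multiplicity when the cubic has dimension at least two and a rational point, and for multiplicities up to an exponential bound in the dimension when it is only locally soluble.
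\end{abstract}

\maketitle

\section{Introduction}

A nonzero integer is \emph{$m$-full} if each of its prime factors occurs with exponent at least $m$. The primitive vectors at which an irreducible form takes $m$-full values are the Campana points of the orbifold $(\PP^n,(1-\frac1m)D)$, where $D$ is the zero locus of the form. Our subject is the following question.

\begin{question}\label{q:main}
Let $k$ be a number field, let $D\subset\PP^n_k$ be a smooth cubic hypersurface with $n\geq2$, and let $m\geq2$. Suppose that $(\PP^n_k,(1-\frac1m)D)$ has Campana points everywhere locally. Do its Campana points satisfy weak approximation? Do they at least form a set which is not thin?
\end{question}

All these orbifolds are Fano, so Campana's conjectures \cite{Cam,Abr} predict that their Campana points are potentially dense. Non-thinness over the ground field itself is a hypothesis in the Manin-type conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV}. Nakahara and Streeter \cite{NS} related it to weak approximation and began the study of both properties. The basic known case is the following.

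\begin{thm}[\cite{NS}]
Weak approximation holds for the Campana points of $\PP^n_k$ when the boundary consists of at most $n+1$ hyperplanes defined over $k$, in general position and with arbitrary finite multiplicities.
\end{thm}

Nakahara and Streeter also treat quadric boundaries, and Moerman \cite{Moe} treats split toric varieties. The circle method applies to certain other boundaries when the dimension is large in terms of the multiplicities \cite{BY}. For cubic boundaries there are density theorems for $S$-integral points, and hence for Campana points, after enlarging $k$ or $S$; see Beukers \cite{Beu}, Hassett and Tschinkel \cite{HT}, and Coccia \cite{Coc}.

Here we keep $k$ and $S$ fixed. Our main result answers Question~\ref{q:main} for all cubics containing a line, starting with cubic surfaces.

\begin{thm}\label{thm:line}
Let $D\subset\PP^n_k$, $n\geq3$, be a smooth cubic hypersurface containing a line defined over $k$. Then $(\PP^n_k,(1-\frac1m)D)$ satisfies Campana weak approximation for every $m\geq 2$.
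\end{thm}

Without a line we obtain the Hilbert property in two situations.

\begin{thm}\label{thm:hilbert}
Let $D\subset\PP^n_k$ be a smooth cubic hypersurface and $S$ a finite set of places of $k$ containing the archimedean ones. The set of Campana points of $(\PP^n_k,(1-\frac1m)D)$ outside $S$ is not thin in each of the following cases:
\begin{enumerate}
\item $n\geq3$, $D(k)\neq\varnothing$, and $m$ is arbitrary;
\item $n\geq2$, $D(k_v)\neq\varnothing$ for all $v\notin S$, and $m\leq2\cdot3^{n-1}$.
\end{enumerate}
\end{thm}

Case (ii) covers cubics which violate the Hasse principle. Over $\QQ$ we get the following examples; the last one uses Hooley's Hasse principle \cite{Hoo}.

\begin{cor}
\begin{enumerate}
\item For every $m$ and every finite set $T$ of places of $\QQ$, the primitive integer vectors at which $x^3+y^3+z^3+w^3$ is $m$-full are dense in $\prod_{v\in T}\PP^3(\QQ_v)$.
\item The primitive integer vectors at which Selmer's form $3x^3+4y^3+5z^3$ is $6$-full do not form a thin subset of $\PP^2(\QQ)$.
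\item Let $F$ be a primitive nonsingular integral cubic form in at least nine variables, with a nontrivial zero in every $\QQ_p$. For every $m$, the primitive vectors at which $F$ is $m$-full do not form a thin set.
\end{enumerate}
\end{cor}

We prove Theorem~\ref{thm:line} on a plane through the line, where the boundary is the union of a line and a conic. The norm one torus of a quadratic algebra $K$ acts on this plane. Its orbits let us correct a point at the places split in $K$. The inert places are dealt with by strong approximation in a quaternion algebra containing $K$. For Theorem~\ref{thm:hilbert}(ii) we apply the classical tangent hyperplane construction (see \cite{Kol}) to a twist of the triple cover of $\PP^n$ branched along $D$. Each application lowers the dimension by one and triples the multiplicity.

\begin{terminology}
For a finite place $v$ of $k$, we write $\OO_v$ for the valuation ring of $k_v$ and $\kappa_v$ for its residue field. The valuation $\ord_v$ of a vector or a polynomial is the least valuation of its coefficients. The reduction of a closed subset of $\PP^n_k$ is the special fibre of its closure in $\PP^n_{\OO_v}$.

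Let $F$ be a nonzero cubic form, $D\subset\PP^n_k$ its zero locus and $U=\PP^n_k\setminus D$. For $x\in U(k_v)$ put
\[
\mu_v(x)=\ord_vF(x)-\ord_vF-3\ord_vx\ \geq 0 .
\]
This function is locally constant, and it tends to infinity as $x$ approaches $D(k_v)$. We say that $x$ is \emph{$m$-Campana at $v$} if $\mu_v(x)=0$ or $\mu_v(x)\geq m$. We use this definition even when $F$ is reducible. Changing coordinates over $k$, or restricting $F$ to a linear subspace not contained in $D$, affects $\mu_v$ for only finitely many $v$.

For a finite set of places $S$ containing the archimedean ones, $\CC_m(S)$ denotes the set of $x\in U(k)$ which are $m$-Campana at all $v\notin S$. \emph{Campana weak approximation} means that $\CC_m(T)$ is dense in $\prod_{v\in T}\PP^n(k_v)$ for every such finite set $T$. The local conditions are open, and two integral models agree at almost all places. Hence this property implies, for any $S$ and any model, that the global Campana points are dense in the product of the sets of local ones.

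A subset of $Y(k)$, with $Y$ geometrically integral, is \emph{thin} if it lies in a finite union of sets of two types: the $k$-points of a proper closed subset, and the image of $Y'(k)$ under a dominant generically finite morphism $Y'\to Y$ of degree at least $2$ with $Y'$ geometrically integral.
\end{terminology}

\section{Campana points on lines and on reducible plane sections}

We begin with two standard facts on thin sets. We then treat the boundaries in dimensions one and two to which the main theorems will be reduced.

\begin{lemma}\label{lem:choose}
Let $n\geq1$ and let $A\subset\PP^n(k)$ be thin.
\begin{enumerate}
\item Let $Z\subsetneq\PP^n_k$ be closed and let $T$ be a finite set of places. There are a finite set $R$ of finite places, disjoint from $T$, and points $\xi_v\in\PP^n(\kappa_v)$ off the reduction of $Z$, for $v\in R$, such that no point of $A$ reduces to $\xi_v$ for all $v\in R$.
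\item Let $Z\subset\PP^n_k$ be closed of codimension at least $2$. Let $\Sigma$ be a finite set of finite places, containing those at which the reduction of $Z$ contains $\PP^n(\kappa_v)$. Let $\Omega_v\subset\PP^n(k_v)$ be nonempty and open for $v\in\Sigma$. Then some $P\in\PP^n(k)\setminus A$ lies in $\Omega_v$ for all $v\in\Sigma$ and reduces into $Z$ at no finite place outside $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\#\kappa_v$. A proper closed subset has $O(q^{n-1})$ points modulo $v$. By \cite[Theorem 3.6.2]{Ser}, for a thin set of the second type there is a constant $c<1$ such that, for infinitely many $v$, the reduction of the set has at most $cq^n+O(q^{n-1/2})$ points. Taking a separate large place for each of the finitely many sets covering $A$ gives (i).

The complement of a closed subset of codimension at least $2$ in an affine space satisfies strong approximation off any one place (\cite{CX}, \cite[Lemma 2.1]{Wei}). Apply this, off an archimedean place, to the complement in $\mathbb A^{n+1}_k$ of the origin and the cone over $Z$. Imposing also the congruences of (i), with $T=\Sigma$, gives (ii).
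\end{proof}

The next lemma is the fibration argument of \cite{BFP}.

\begin{lemma}\label{lem:fibre}
Let $f:Y\to B$ and $\Phi:Y\to\PP^n_k$ be dominant morphisms of geometrically integral varieties, both with geometrically integral generic fibre. Let $A\subset\PP^n(k)$ be thin. Then for all $b$ outside a thin subset of $B(k)$, the fibre $Y_b$ is geometrically integral and $\Phi^{-1}(A)\cap Y_b(k)$ is thin in $Y_b(k)$.
\end{lemma}

\begin{proof}
The preimage of a proper closed subset of $\PP^n_k$ does not contain a general fibre of $f$. Consider a cover of $\PP^n_k$ of degree $e\geq2$. By the hypothesis on $\Phi$, its pullback to a suitable dense open subset of $Y$ is an integral finite cover $Y'$ of degree $e$. Let $k(B')$ be the algebraic closure of $k(B)$ in $k(Y')$. After shrinking, $Y'\to B$ factors through a finite cover $B'\to B$. If this cover has degree at least $2$, then $Y'_b(k)$ is empty for $b$ outside a thin set. Otherwise, for general $b$, the variety $Y'_b$ is geometrically integral and of degree $e$ over $Y_b$.
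\end{proof}

\begin{lemma}\label{lem:lines}
Let $F(s,t)$ be a binary cubic form over $k$. Assume that either
\begin{enumerate}
\item $F=cs^2t$ with $c\neq0$, and $m$ is arbitrary; or
\item $F$ is separable and $m=2$.
\end{enumerate}
There is a finite set $T_0$ of places with the following property. For every finite $T\supset T_0$ and all nonempty open sets $\Omega_v\subset\PP^1(k_v)$, $v\in T$, the set of points of $\CC_m(T)$ lying in every $\Omega_v$ is not thin.
\end{lemma}

\begin{proof}
We may add to $T$ the places and congruences given by Lemma~\ref{lem:choose}(i) with $Z=D$. So it is enough to show that the set in question is always nonempty.

(i) Choose $x_v\in k_v^*$ with $(x_v:1)\in\Omega_v$. Take $\eta\in k^*$ close to $x_v^{-1}$ for $v\in T$. Then take $\eta'\in k^*$ close to $x_v$ for $v\in T$, and a unit at each place outside $T$ where $\eta$ is not a unit. The element $x=\eta^m\eta'^{\,m+1}$ is close to $x_v$ for $v\in T$. Outside $T$ its valuation is zero or has absolute value at least $m$. Hence $(x:1)\in\CC_m(T)$.

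(ii) After a change of coordinates, $F=cN_{E/k}(s-t\theta)$, where $E=k[\theta]=k[X]/(f)$ and $f$ is a monic separable cubic. Choose $T_0$ so that outside it the change of coordinates is invertible over $\OO_v$, the polynomial $f$ is integral, and $2$ and the discriminant of $f$ are units.

Choose $P=(s_0:t_0)\in U(k)$ in every $\Omega_v$, and put $\delta=s_0-t_0\theta\in E^*$. The kernel of $\Tr_{E/k}(\,\cdot\,/f'(\theta))$ is spanned by $1$ and $\theta$. Thus on the smooth conic
\[
\Gamma=\{\xi\in\PP(E):\Tr_{E/k}(\delta\xi^2/f'(\theta))=0\}
\]
the equation $\delta\xi^2=s-t\theta$ defines a finite morphism $\psi:\Gamma\to\PP^1_k$, $\xi\mapsto(s:t)$. We have $1\in\Gamma(k)$ and $\psi(1)=P$.

Let $v\notin T$, and scale $(s_0,t_0)$ to be primitive at $v$. If $\mu_v(P)=0$, then $\delta$ is a unit of the \'etale algebra $\OO_v[\theta]$. For primitive $\xi$ the element $\delta\xi^2$ is primitive, so $\mu_v(\psi(\xi))=2\ord_vN_{E/k}(\xi)$ is even.

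Suppose that $\mu_v(P)>0$. Then $P$ reduces to a simple root of $f$. So $E\otimes k_v=k_v\times E'$, the first component of $\delta$ is a nonunit, and the second is a unit. The restriction to $E'$ of the equation of $\Gamma$ is a unimodular binary form which vanishes modulo $v$ at $1\in E'$. By Hensel's lemma, $\Gamma$ has a $k_v$-point $\xi_v=(0,\xi')$, and $\psi(\xi_v)\in D(k_v)$.

By weak approximation on $\Gamma\simeq\PP^1_k$, choose $\xi\in\Gamma(k)$ close to $1$ at $T$, and close to $\xi_v$ at the finitely many $v\notin T$ with $\mu_v(P)>0$. Then $\psi(\xi)$ is the required point.
\end{proof}

We come to the union of a line and a conic.

\begin{prop}\label{prop:plane}
Let $K$ be a quadratic \'etale $k$-algebra with norm $N$, let $\gamma\in k^*$, and consider on $k\oplus K$ the cubic form
\[
G(t,z)=t\,(N(z)-\gamma t^2).
\]
Let $T$ be a finite set of places, containing the archimedean and dyadic ones, outside which $K$ is unramified and $\gamma$ is a unit. For $v\notin T$, put $K_v=K\otimes k_v$ and define $\mu_v$ by means of $G$ and the lattice $\OO_v\oplus\OO_{K_v}$. Then for every $m$ the set $\CC_m(T)$ is dense in $\prod_{v\in T}\PP^2(k_v)$.
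\end{prop}

\begin{proof}
It suffices to approximate points $(1:z_v)$, $v\in T$, with $N(z_v)\neq0,\gamma$. Let $K^1$ be the norm one torus of $K$. It is a rational curve, so it satisfies weak approximation. Call $v\notin T$ inert if $K_v$ is a field, and split otherwise.

\smallskip
\emph{Step 1. There is $z\in K$, close to $z_v$ for $v\in T$, such that $(1:z)$ is $m$-Campana at every inert place.}

We may assume that $K$ is a field. Choose $\delta\in k^*$ such that for each $v\in T$ we have
\begin{equation}\label{eq:local}
N(z_v)-\delta y_v^2=\gamma\qquad\text{for some }y_v\in k_v^*.
\end{equation}
Let $T_1$ be the union of $T$ and the inert places at which $\delta$ is not a unit. For $v\in T_1\setminus T$, take $y_v\in k_v^*$ with $\ord_v(\delta y_v^2)\geq m$. Every unit of $\OO_v$ is a norm from $\OO_{K_v}$, so \eqref{eq:local} holds for some $z_v\in\OO_{K_v}^*$. All points close to $(1:z_v)$ are then $m$-Campana at $v$. Let $I$ be the set of inert places outside $T_1$.

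Consider the quaternion algebra $\mathcal B=K\oplus Kj$ with $j^2=\delta$ and $jz=\bar zj$. Its reduced norm is $\Nrd(z+yj)=N(z)-\delta N(y)$. For $v\in I$ we have the order $\Lambda_v=\OO_{K_v}\oplus\OO_{K_v}j$, which contains elements of reduced norm $\gamma$. The affine quadric $\Nrd=\gamma$ has points everywhere locally: at $T_1$ by \eqref{eq:local}, and elsewhere because $\gamma$ is a local norm from $K$. By the Hasse--Minkowski theorem it has a $k$-point, so it is isomorphic to $\mathrm{SL}_1(\mathcal B)$. Fix a split place $v_0$. The algebra $\mathcal B$ splits at $v_0$, so $\mathrm{SL}_1(\mathcal B)$ satisfies strong approximation off $v_0$ \cite[Theorem 7.12]{PR}. We use this twice.

First choose $h=z_1+y_1j\in\mathcal B$ of reduced norm $\gamma$, close to $z_v+y_vj$ for $v\in T_1$, and in $\Lambda_v$ for $v\in I$. Then $z_1y_1\neq0$. Let $R$ be the finite set of $v\in I$ at which $z_1y_1$ is not a unit.

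Next choose $g=z_2+y_2j\in\mathcal B$ of reduced norm $1$, close to $1$ at $T_1$, in $\Lambda_v$ for $v\in I$, and such that $z_2$ and $y_2$ are units at every $v\in R$. The last condition can be met locally, since the norm is surjective on units and $\#\kappa_v\geq3$.

For $\sigma\in K^1$, write $g\sigma h=z(\sigma)+y(\sigma)j$. Then
\[
y(\sigma)=a\sigma+b\bar\sigma,\qquad a=z_2y_1,\quad b=y_2\bar z_1 .
\]
Let $v\in I$. As $\Nrd h$ and $\Nrd g$ are units, each of the pairs $(z_1,y_1)$ and $(z_2,y_2)$ contains a unit. By construction one of the two pairs consists of two units. Hence $a$ or $b$ is a unit at $v$. The reduction of $K^1(k_v)$ is cyclic of order $\#\kappa_v+1\geq4$, so $\sigma/\bar\sigma=\sigma^2$ takes at least two values modulo $v$. Therefore $y(\sigma_v)$ is a unit for some $\sigma_v\in K^1(k_v)$.

At a place of $T$, the element $a$ is close to $y_v$ and $b$ is close to $0$. So $N(a)\neq N(b)$. If $v\in I$ and $N(a)-N(b)$ is a unit at $v$, then $y(\sigma)$ is a unit for every $\sigma\in K^1(k_v)$. Choose $\sigma\in K^1(k)$ close to $1$ at $T_1$, and close to $\sigma_v$ at the finitely many remaining places of $I$. Put $z=z(\sigma)$. It is close to $z_v$ for $v\in T_1$. For $v\in I$ it is integral, and $N(z)-\gamma=\delta N(y(\sigma))$ is a unit. Thus $\mu_v(1:z)=0$ for $v\in I$, and Step 1 is proved.

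\smallskip
\emph{Step 2. Correction at the split places.}

Take $z$ as in Step 1, so that $N(z)\neq0,\gamma$. For $\tau\in K^1(k)$ put $x=(1:\tau^mz)$. At an inert place $\tau$ is a unit, so $\mu_v(x)=\mu_v(1:z)$. At a split place write $z=(z',z'')$ and $\tau=(\lambda,\lambda^{-1})$ in $k_v\times k_v$. Then
\[
\mu_v(x)=\ord_v(N(z)-\gamma)-3\min\bigl(0,\ \ord_vz'+m\ord_v\lambda,\ \ord_vz''-m\ord_v\lambda\bigr).
\]
If $z'$, $z''$ and $N(z)-\gamma$ are units, this equals $3m\,|\ord_v\lambda|$, so $x$ is $m$-Campana at $v$. At the finitely many other split places it is at least $m$ as soon as $\ord_v\lambda$ is large. By weak approximation we can impose these finitely many conditions while keeping $\tau$ close to $1$ at $T$. Then $x\in\CC_m(T)$, and $x$ is close to $(1:z_v)$ for $v\in T$.
\end{proof}

\section{Proofs of the main theorems}

From now on $D\subset\PP^n_k$ is a smooth cubic hypersurface with $n\geq2$. Let $F$ be its equation, and let $\beta$ be the symmetric trilinear form with $\beta(x,x,x)=F(x)$.

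\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $L\subset D$ be the line, given by $x_2=\dots=x_n=0$. A general plane containing $L$ cuts $D$ in $L$ and a conic. This conic is a general fibre of the projection from the blow-up of $D$ along $L$ to $\PP^{n-2}$, so it is smooth. Modulo $(x_2,\dots,x_n)^2$ we have $F=\sum_{i\geq2}x_iq_i(x_0,x_1)$. The binary quadratic forms $q_i$ have no common zero, because $D$ is smooth along $L$. A general linear combination of them is therefore separable, which means that the conic meets $L$ transversally.

Let $T$ be a finite set of places containing the archimedean ones, and let $x_v\in\PP^n(k_v)$ be given for $v\in T$. Choose $P\in U(k)$ close to these points, such that the plane $\Pi$ spanned by $L$ and $P$ is general in the above sense. Completing the square gives coordinates on $\Pi$ in which $F|_\Pi$ is a nonzero multiple of a form $G$ as in Proposition~\ref{prop:plane}.

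Choose a finite set $T'\supset T$ which satisfies the hypotheses of that proposition, and outside which the function $\mu_v$ defined there is the restriction of $\mu_v$ on $\PP^n$. For $v\in T'\setminus T$ pick $P_v\in(\Pi\setminus D)(k_v)$ so close to a point of $L(k_v)$ that $\mu_v(P_v)\geq m$. Proposition~\ref{prop:plane} gives a point of $\Pi(k)\cap\CC_m(T')$ close to $P$ at $T$ and close to $P_v$ for $v\in T'\setminus T$. This point lies in $\CC_m(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}(i)]
Let $B$ be the variety of pairs $(a,\ell)$, where $a\in D$ and $\ell$ is a line tangent to $D$ at $a$. It is birational to $D\times\PP^{n-2}$. The rational points of a smooth cubic hypersurface of dimension at least $2$ with a rational point do not form a thin set (\cite{SD} for surfaces, \cite{Dem} in general). This property passes to products \cite{BFP}, so $B(k)$ is not thin.

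Let $Y\to B$ be the universal line and $\Phi:Y\to\PP^n_k$ the evaluation map. The fibre of $\Phi$ over a general point $x$ is $\{a\in D:\beta(a,a,x)=0\}$. It is a general member of an ample linear system without base points on $D$. Since $\dim D\geq2$, it is geometrically integral.

Let $A\subset\PP^n(k)$ be thin. By Lemma~\ref{lem:fibre} there is a general pair $(a,\ell)\in B(k)$ such that $A\cap\ell(k)$ is thin in $\ell(k)$. A general tangent line has contact of order exactly two, so $F|_\ell=cs^2t$ in suitable coordinates over $k$. Apply Lemma~\ref{lem:lines}(i), with $T\supset S$ so large that the functions $\mu_v$ on $\ell$ and on $\PP^n$ agree outside $T$. For $v\in T\setminus S$ take for $\Omega_v$ a neighbourhood of $a$ on which $\mu_v\geq m$. We obtain a point of $\CC_m(S)$ outside $A$.
\end{proof}

If $D(k)=\varnothing$, there are no rational tangent lines, and we use tangent hyperplanes of a triple cover instead. For a nonzero vector $P$ put
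\[
H_P=\{p:\beta(P,P,p)=0\},\qquad D_P=D\cap H_P,\qquad Q_P(p)=\beta(P,p,p).
\]
Since $D$ is smooth, $P\mapsto H_P$ is a finite surjective morphism from $\PP^n$ to the dual projective space. Suppose that $F(P)\neq0$, so that $P\notin H_P$. Define a rational map $\varphi_P:H_P\dashrightarrow\PP^n$ by
\[
\varphi_P(p)=F(p)\,P-3Q_P(p)\,p .
\]
For $p\in H_P$ we have $F(sP+tp)=F(P)s^3+3Q_P(p)st^2+F(p)t^3$. Hence
\begin{equation}\label{eq:cube}
F(\varphi_P(p))=F(P)\,F(p)^3 .
\end{equation}
At a point $p\in D_P$ with $Q_P(p)\neq0$, the map $\varphi_P$ is defined and $\varphi_P(p)=p$.

\begin{lemma}\label{lem:irreducible}
Let $Y$ be the variety of pairs $(P,p)$ with $P\in U$, $p\in H_P$ and $F(p)Q_P(p)\neq0$. The morphism $\Phi:Y\to\PP^n_k$, $(P,p)\mapsto\varphi_P(p)$, is dominant with geometrically integral generic fibre.
\end{lemma}

\begin{proof}
We work over an algebraically closed field. Represent $x\in U$ by a vector with $F(x)=1$. If $\Phi(P,p)=x$, there are unique representatives of $P$ and $p$ with $x=P+p$. By \eqref{eq:cube} they satisfy $F(P)=\beta(P,P,x)=1$. Let $X\subset\PP^{n+1}$ be the smooth cubic $F(y)=w^3$, and put $\tilde x=(x:1)\in X$. Then $(P,p)\mapsto(P:1)$ injects $\Phi^{-1}(x)$ into
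\[
R_x=X\cap\{\beta(y,y,x)=w^2\},
\]
which is the locus of points of $X$ whose tangent hyperplane contains $\tilde x$. It has pure dimension $n-1$. As $\dim Y=2n-1$, the morphism $\Phi$ is dominant, and it suffices to show that $R_x$ is irreducible for general $x$.

Cut $X$ by a general three-dimensional linear space through $\tilde x$. We get a smooth cubic surface on which $\tilde x$ lies on no line. Its blow-up at $\tilde x$ is a del Pezzo surface of degree $2$. The section of $R_x$ is the image of the ramification curve of the projection from $\tilde x$. That curve is isomorphic to a smooth plane quartic, so it is irreducible. Hence $R_x$ is irreducible.
\end{proof}

The induction requires a stronger statement than Theorem~\ref{thm:hilbert}(ii), because we must avoid the base locus of $\varphi_P$ modulo almost every place. Put $m_n=2\cdot3^{n-1}$.

\begin{prop}\label{prop:induction}
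Let $S$ be a finite set of places containing the archimedean ones, such that $D(k_v)\neq\varnothing$ for $v\notin S$. Let $W\subsetneq D$ be closed. There is a finite set of places $\Sigma_0$, disjoint from $S$, with the following property. Let $\Sigma\supset\Sigma_0$ be finite and disjoint from $S$, and for $v\in\Sigma$ let $\Omega_v\subset\PP^n(k_v)$ be an open set meeting $D(k_v)$. Then the set of $x\in U(k)$ satisfying both conditions below is not thin:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $x\in\Omega_v$ for $v\in\Sigma$;
\item for $v\notin S\cup\Sigma$, either $\mu_v(x)=0$, or $\mu_v(x)\geq m_n$ and $x$ does not reduce into $W$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $n\geq2$. For $n=2$, Lemma~\ref{lem:lines}(ii) takes the place of the induction hypothesis. Put $W_P=D_P\cap(W\cup\{Q_P=0\})$.

\smallskip
\emph{Step 1. The general point $P$.}

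Consider the hypersurface
\[
J=\{(P,p)\in\PP^n\times D:\beta(P,P,p)=0\}.
\]
All its fibres over $D$ are quadrics of dimension $n-1$. The general one is smooth, since the Hessian of $F$ does not vanish identically on $D$. Hence $J$ is geometrically irreducible of dimension $2n-2$, and the condition $p\in W_P$ defines a proper closed subset of $J$. Together with Bertini's theorem, this gives a dense open set $V\subset U$ such that, for $P\in V$, the section $D_P$ is smooth and $\dim W_P\leq n-3$. For $n=2$ this means that $W_P$ is empty.

\smallskip
\emph{Step 2. The set $\Sigma_0$.}

If $n\geq3$, let $Z\subset\PP^n_k$ be the closure of the set of $P$ for which $D_P$ is either not geometrically integral or contained in $W$. Only finitely many hyperplane sections lie in $W$. For $n=3$ the non-integral sections are cut by the planes through one of the $27$ lines. For $n\geq4$ there are none, because the hyperplane class generates the geometric Picard group of $D$. If $n=2$, let $Z$ be the finite set of points of $D$ which are flexes or whose tangent line meets $W$. In all cases $Z$ has codimension at least $2$.

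Choose $\Sigma_0$ so that the following hold for $v\notin S\cup\Sigma_0$: the place $v$ does not divide $6$, we have $\ord_vF=0$, the reduction of $D$ is smooth, the reduction of $Z$ does not contain $\PP^n(\kappa_v)$, and
\begin{enumerate}[label={$(*)$}]
\item if $P\in\PP^n(k_v)$ does not reduce into $Z$, then either $D_P$ has a $k_v$-point which does not reduce into $W$, or $n=2$ and $P$ does not reduce into $D$.
\end{enumerate}
Let us check that $(*)$ holds for almost all $v$. For $n\geq3$, the reduction of $D_P$ is a geometrically integral cubic not contained in the reduction of $W$. By the Lang--Weil estimates, which are uniform in $P$, it has a smooth $\kappa_v$-point outside the reduction of $W$. For $n=2$, suppose that $P$ reduces into $D$. Then $H_P$ reduces to the tangent line at a point which is not a flex. The third point of intersection is simple and rational, and lies outside the reduction of $W$. In both cases Hensel's lemma gives $(*)$.

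\smallskip
\emph{Step 3. The choice of $P$.}

Let $v\in\Sigma$ and $d\in D(k_v)\cap\Omega_v$. The point $(d,d)$ is a smooth point of $J$, since $\beta(d,d,\cdot)\neq0$. So the $k_v$-points of $J$ near it are Zariski dense. One of them is a pair $(P_v,d_v)$ with $P_v\in V$, $d_v\notin W_{P_v}$ and $d_v\in\Omega_v$. The projection $J\to\PP^n$ is smooth above $V$. Therefore $P_v$ has a neighbourhood $\Omega'_v\subset V(k_v)$ such that $D_P\setminus W_P$ has a $k_v$-point in $\Omega_v$ for every $P\in\Omega'_v$.

Let $A\subset\PP^n(k)$ be thin. By Lemmas~\ref{lem:choose}(ii), \ref{lem:fibre} and \ref{lem:irreducible}, there is $P\in V(k)$ such that
\begin{itemize}
\item $P\in\Omega'_v$ for $v\in\Sigma$;
\item $P$ reduces into $Z$ at no place outside $S\cup\Sigma$;
\item $\varphi_P^{-1}(A)$ is thin in $H_P(k)$.
\end{itemize}
If $n\geq3$, then $D_P(k_v)\neq\varnothing$ for every $v\notin S$, by the first condition and $(*)$. Thus the induction hypothesis applies to $W_P\subsetneq D_P\subset H_P$, with the same set $S$.

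\smallskip
\emph{Step 4. The choice of $p$.}

Fix a vector representing $P$ and coordinates on $H_P$. Let $\Sigma'\supset\Sigma$ be finite, disjoint from $S$, and large enough for the induction hypothesis (for $n=2$, for Lemma~\ref{lem:lines}(ii) with $T=S\cup\Sigma'$). Enlarge it so that for $v\notin S\cup\Sigma'$ the vector $P$ is integral, $F(P)$ is a unit, the coordinates on $H_P$ define the lattice induced by $\OO_v^{n+1}$, and the formation of $W_P$ commutes with reduction. For each $v\in\Sigma'$ we now prescribe an open subset of $H_P(k_v)$.

For $v\in\Sigma$, take a small neighbourhood of a point of $(D_P\setminus W_P)(k_v)\cap\Omega_v$. Since $\varphi_P$ fixes that point, it maps the neighbourhood into $\Omega_v$.

For $v\in\Sigma'\setminus\Sigma$ we use $(*)$. In the first alternative we have a point $d\in D_P(k_v)$ which does not reduce into $W$. Moving it slightly when $n\geq3$, we may assume that $d\notin W_P$. For $p\notin D_P$ close to $d$, the point $\varphi_P(p)$ is close to $d$, so it satisfies (b) at $v$. In the second alternative $H_P$ is a line, and we take the set of its points which do not reduce into $D$. This set is nonempty because $\#\kappa_v\geq3$. Scaling $P$ and $p$ to be primitive at $v$, we see from \eqref{eq:cube} that $\mu_v(\varphi_P(p))=0$.

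By the induction hypothesis, or by Lemma~\ref{lem:lines}(ii), there is a set of $p\in(H_P\setminus D_P)(k)$, which is not thin, lying in all these open sets and satisfying the following. For $v\notin S\cup\Sigma'$, either $\mu_v(p)=0$, or $\mu_v(p)\geq m_{n-1}$ and $p$ does not reduce into $W_P$. Choose such a $p$ outside $\varphi_P^{-1}(A)$, and put $x=\varphi_P(p)$.

It remains to check (b) for $v\notin S\cup\Sigma'$. Scale $p$ to be primitive at $v$. If $F(p)$ is a unit, then $\mu_v(x)=0$ by \eqref{eq:cube}. Otherwise $Q_P(p)$ is a unit. The vector $\varphi_P(p)$ is then primitive and defines the same point modulo $v$ as $p$. So $x$ does not reduce into $W$, and \eqref{eq:cube} gives
\[
\mu_v(x)=3\mu_v(p)\geq3m_{n-1}=m_n .
\]
Thus $x$ satisfies (a) and (b), and $x\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}(ii)]
Apply Proposition~\ref{prop:induction} with $W=\varnothing$ and $\Sigma=\Sigma_0$. For $v\in\Sigma$ take for $\Omega_v$ a neighbourhood of a point of $D(k_v)$ on which $\mu_v\geq m_n$. The resulting set is contained in $\CC_{m_n}(S)\subset\CC_m(S)$.
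\end{proof}

\begin{remark}
Question~\ref{q:main} is not settled here in full. We have not proved weak approximation for cubics without a rational line. For $m>2\cdot3^{n-1}$, we have not proved the Hilbert property when $n=2$ or when $D(k)=\varnothing$.
\end{remark}

\end{document}
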